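\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\DeclareMathOperator\LIP{LIP}
\def\one{\mathbf{1}}
\let\leq\leqslant
\let\geq\geqslant

\title{\textbf{A bijection for the faces of the Lipschitz polytope}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $1$-Lipschitz functions on a metric space with $n+1$ points, taken up to
additive constants, form an $n$-dimensional polytope. Gordon and Petrov proved
that for a generic metric it has $\binom{n+m}{m}\binom{n}{m}$ faces of
codimension $m$. We give a short bijective proof: such a face is encoded by a
sequence of $n+1$ non-negative integers with sum $m$ and an $(n-m)$-element
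subset of an $n$-element set. The only tool is the maximization of linear
functionals on a simple polytope. The refined count of faces by outdegrees is
obtained at the same time.
\end{abstract}

\section{Introduction}

Throughout, $\rho$ is a metric on a set $X$ of $n+1\geq 2$ points, and
$x_0\in X$ is a base point. The \emph{Lipschitz polytope} is the
$n$-dimensional polytope
\[
\LIP(X)=\{f\colon X\to\mathbb{R}\mid f(x_0)=0,\
f(x)-f(y)\leq\rho(x,y)\text{ for all }x\ne y\}.
\]
Its dual is the unit ball of the Kantorovich--Rubinstein norm. The study of the
combinatorics of these polytopes was proposed by Vershik \cite{V}.

\begin{defn}[\cite{GP}]
The metric $\rho$ is \emph{strict} if $\rho(x,z)<\rho(x,y)+\rho(y,z)$ whenever
$y\notin\{x,z\}$. It is \emph{generic} if, in addition, $\LIP(X)$ is simple.
\end{defn}

Our purpose is to give a simple proof of the main theorem of Gordon and Petrov.

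\begin{thm}[{\cite[Theorem 1]{GP}}]\label{main}
If $\rho$ is generic and $0\leq m\leq n$, then $\LIP(X)$ has exactly
\[
\binom{n+m}{m}\binom{n}{m}=\frac{(n+m)!}{m!\,m!\,(n-m)!}
\]
faces of dimension $n-m$.
\end{thm}

For a face $\alpha$ of $\LIP(X)$, let $D(\alpha)$ be the directed graph on $X$
whose edges are the pairs $(x,y)$, $x\ne y$, such that $f(x)-f(y)=\rho(x,y)$ for
all $f\in\alpha$. We identify a graph with its set of edges. Faces are non-empty,
and the polytope itself is the face with the empty graph.

The proof explains both binomial coefficients. The graph of a vertex is a tree,
and every sequence of non-negative integers with sum $n$ is the outdegree
sequence of exactly one such tree (section \ref{trees}). Now take a sequence $p$
of non-negative integers indexed by $X$, with sum $m$, and a set
$S\subset X\setminus\{x_0\}$ of size $n-m$. In the tree with outdegrees
$p+\one_S$, delete the first edge of the path from $x$ to $x_0$ for each
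$x\in S$. What remains is the graph of a face of dimension $n-m$, and each such
face arises exactly once (section \ref{deleting}).

Earlier proofs first show that the face numbers do not depend on the metric, by
wall crossing or by the theory of unimodular triangulations, and then compute
them in a special case. Neither step is needed here. Section \ref{root} discusses
those proofs and the sources of the ideas that we use. The bounds of \cite{GP} on
the number of combinatorial types are a separate result, which we do not treat.

\section{Faces at a vertex}\label{local}

From now on $\rho$ is generic. The two lemmas of this section are routine, and
the first one is contained in \cite[Section 2]{GP}; we include full proofs. We
use the basic property of a simple $n$-dimensional polytope
\cite[Section 2.5]{Z}: a vertex lies on exactly $n$ facets, their normals are
linearly independent, and the faces of codimension $m$ through the vertex
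correspond bijectively, by intersection, to the $m$-element sets of these facets.

\begin{lemma}\label{tree}
Let $v$ be a vertex of $\LIP(X)$ and $T=D(v)$.

1) No point of $X$ has both an incoming and an outgoing edge in $T$.

2) With orientations ignored, $T$ is a spanning tree on $X$. The map
$\alpha\mapsto D(\alpha)$ is a bijection from the faces containing $v$ to the
subsets of $T$, and $\dim\alpha=n-|D(\alpha)|$.
\end{lemma}

\begin{proof}
1) Edges $(x,y)$ and $(y,z)$ would give
$v(x)-v(z)=\rho(x,y)+\rho(y,z)>\rho(x,z)$.

2) Fix $x\ne y$ and put $g(z)=\frac12(\rho(z,y)-\rho(x,z))+c$, with $c$ chosen so
that $g(x_0)=0$. For $a\ne b$ the triangle inequality gives
\[
g(a)-g(b)=\frac{\rho(a,y)-\rho(b,y)}2+\frac{\rho(x,b)-\rho(x,a)}2\leq\rho(a,b),
\]
and by strictness equality holds exactly when $(a,b)=(x,y)$. So the inequalities
defining $\LIP(X)$ give pairwise distinct facets, and $T$ lists the facets
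through $v$. Hence $T$ has $n$ edges, and it has no cycles because the normals
are independent. The rest is the property recalled above.
\end{proof}

For an edge $e=(x,y)$ of $T$, let $A_e\subset X$ be the component of
$T\setminus\{e\}$ that contains $x$. Every function $h$ on $X$ satisfies
\begin{equation}\label{basis}
h=\sum_{e=(x,y)\in T}\bigl(h(x)-h(y)\bigr)\one_{A_e}+\mathrm{const},
\end{equation}
since the two sides have the same increment along each edge of $T$.

For $\mu\colon X\to\mathbb{R}$ we write $\mu(A)=\sum_{x\in A}\mu(x)$ and
$\langle\mu,f\rangle=\sum_{x\in X}\mu(x)f(x)$.

\begin{lemma}\label{max}
Suppose that $\mu(X)=0$ and $\mu(A)\ne0$ for all non-empty $A\subsetneq X$. Then
$\langle\mu,\cdot\rangle$ has a unique maximum point on each face $\alpha$. This
point is a vertex, and a vertex $v\in\alpha$ is this point if and only if
\[
\mu(A_e)>0\quad\text{for all }e\in D(v)\setminus D(\alpha).
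\]
\end{lemma}

\begin{proof}
For $f\in\alpha$ and $e=(x,y)\in D(v)$ put $s_e=\rho(x,y)-f(x)+f(y)\geq 0$. These
numbers vanish for $e\in D(\alpha)$, and they all vanish only for $f=v$. Formula
\eqref{basis} with $h=v-f$ gives
\[
\langle\mu,v\rangle-\langle\mu,f\rangle=\sum_{e\in D(v)\setminus D(\alpha)}s_e\,\mu(A_e).
\]
If the condition holds, then $v$ is the only maximum point. If it fails at $e$,
then $\mu(A_e)<0$, and any $f\ne v$ in the one-dimensional face with graph
$D(v)\setminus\{e\}$ gives a larger value. Finally, the maximum is attained at
some vertex, so some vertex satisfies the condition.
\end{proof}

\section{Trees and outdegrees}\label{trees}

Denote by $d_v(x)$ the outdegree of $x$ in the tree $D(v)$. Thus $d_v(X)=n$.

\begin{thm}\label{vertices}
For each $p\colon X\to\mathbb{Z}_{\geq0}$ with $p(X)=n$ there is exactly one
vertex $v$ of $\LIP(X)$ with $d_v=p$.
\end{thm}

\begin{proof}
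Put $\mu(x)=p(x)-\frac{n}{n+1}$. Then
\[
\mu(A)=p(A)-|A|+\frac{|A|}{n+1}.
\]
So $\mu(X)=0$. For non-empty $A\subsetneq X$ the last term lies strictly between
$0$ and $1$; hence $\mu(A)\ne0$, and $\mu(A)>0$ if and only if $p(A)\geq|A|$. By
Lemma \ref{max} with $\alpha=\LIP(X)$, exactly one vertex $v$ satisfies
\begin{equation}\label{cuts}
p(A_e)\geq|A_e|\quad\text{for all }e\in D(v).
\end{equation}
We show that \eqref{cuts} is equivalent to $d_v=p$.

The edges of $D(v)$ starting in $A_e$ are the $|A_e|-1$ edges inside $A_e$ and
$e$ itself. So $d_v(A_e)=|A_e|$, and $d_v=p$ implies \eqref{cuts}.

Conversely, assume \eqref{cuts} and let $e=(x,y)\in D(v)$. By Lemma \ref{tree},
all the edges $e=e_1,\dots,e_k$ at $y$ are directed to $y$. Hence the sets
$A_{e_i}$ partition $X\setminus\{y\}$, and
\[
n\geq\sum_i p(A_{e_i})\geq\sum_i|A_{e_i}|=n.
\]
Equality holds throughout, so $p(A_e)=|A_e|=d_v(A_e)$. Thus $p-d_v$ is orthogonal
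to every $\one_{A_e}$ and to the constants. By \eqref{basis} these functions span
$\mathbb{R}^X$, so $p=d_v$.
\end{proof}

\section{Deleting edges}\label{deleting}

Theorem \ref{main} follows from a finer statement, whose enumerative part is
\cite[Theorem 7]{GP}.

\begin{thm}\label{faces}
Let $p\colon X\to\mathbb{Z}_{\geq0}$ and $p(X)=m\leq n$. The faces $\alpha$ for
which $D(\alpha)$ has outdegrees $p$ are in bijection with the $(n-m)$-element
subsets of $X\setminus\{x_0\}$. In particular, there are $\binom nm$ of them.
\end{thm}

\begin{proof}
Put $\mu(x)=1$ for $x\ne x_0$ and $\mu(x_0)=-n$, so that
$\langle\mu,f\rangle=\sum_x f(x)$ on $\LIP(X)$. For non-empty $A\subsetneq X$ the
number $\mu(A)$ is positive if $x_0\notin A$ and negative otherwise. By Lemma
\ref{max}, each face has a unique vertex maximizing $\sum_x f(x)$; call it the
\emph{top} of the face. By Lemmas \ref{tree} and \ref{max}, the graphs of the
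faces with top $v$ are obtained from $D(v)$ by deleting an arbitrary set of edges
$e$ with $x_0\notin A_e$.

For $e=(x,y)$, the condition $x_0\notin A_e$ says that $e$ is the first edge of
the path from $x$ to $x_0$ in the undirected tree. So at most one such edge
starts at $x$, and none does if $x=x_0$ or $d_v(x)=0$. If $x\ne x_0$ and
$d_v(x)>0$, then one does, because by Lemma \ref{tree} all edges at $x$ are
outgoing.

Record the deleted edges by the set $S$ of their starting points. We have found a
bijection between all faces and the pairs $(v,S)$ with
$S\subset X\setminus\{x_0\}$ and $d_v\geq\one_S$. The face of such a pair has
outdegrees $d_v-\one_S$. These equal $p$ exactly when $d_v=p+\one_S$, which
forces $|S|=n-m$. For every $S\subset X\setminus\{x_0\}$ of this size, Theorem
\ref{vertices} provides exactly one $v$ with $d_v=p+\one_S$, and then
$d_v\geq\one_S$ holds automatically.
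\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{tree}, a face has dimension $n-m$ exactly when its outdegrees sum
to $m$. There are $\binom{n+m}{m}$ functions $p\colon X\to\mathbb{Z}_{\geq 0}$
with sum $m$, and each of them belongs to $\binom nm$ faces.
\end{proof}

We never used the symmetry of $\rho$. Therefore we also have

\begin{cor}\label{quasi}
Theorems \ref{main}--\ref{faces} hold for generic quasi-metrics, that is, without
the assumption $\rho(x,y)=\rho(y,x)$.
\end{cor}

\section{Triangulations of the root polytope}\label{root}

The first proof in \cite{GP} characterizes the graphs of faces by cyclic
inequalities, using Helly's theorem. It then counts them for one explicit metric,
and follows their changes as the metric crosses the walls of a hyperplane
arrangement.

A shorter route is indicated in \cite[Section 6]{GP} and followed in \cite{JJZ}
and \cite[Theorem 8.1]{LP}; the last two papers also cover the setting of
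Corollary \ref{quasi}. A generic metric induces a unimodular triangulation of the
boundary of the root polytope of type $A_n$. All such triangulations have the
same face numbers, for instance by Ehrhart theory. These numbers are then taken
from one example: the staircase triangulation, where a double sum of multinomial
coefficients is evaluated \cite{ABHPS}, or the cyclohedron \cite{Si}. One may
instead count the lattice points in dilates of the root polytope and extract the
face numbers by binomial identities. The proof above needs no triangulation,
lattice point count, model example or summation identity. It also gives the
refinement by outdegrees, which the Ehrhart polynomial does not record.

Both applications of Lemma \ref{max} have precedents. The statement of Theorem
\ref{vertices} is contained in \cite[Theorem 6]{GP}. It can also be derived from
Postnikov's theorem on the degree vectors of the trees in a triangulation of a
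root polytope \cite[Theorem 12.9]{P}. The idea of detecting a degree vector by a
fractionally shifted lattice point comes from that work and from
K\'alm\'an and Postnikov \cite{KP}. Grouping the faces of a simple polytope by
their top vertices is the classical way to compute its $h$-vector. Counting the
edges of a tree according to their direction relative to a root was used for
symmetric edge polytopes by Higashitani, Jochemko and Micha{\l}ek
\cite[Proposition 4.6]{HJM}, and by K\'alm\'an and T\'othm\'er\'esz
\cite[Theorem 1.2]{KT}. For the particular case of the cyclohedron, a bijection
between faces and Delannoy paths is given in \cite{EHR}.

What we add is the combination of these two steps. The outdegree sequence that
labels a vertex also tells which edges of its tree may be deleted. This makes $p$
and $S$ independent parameters, and gives the product formula directly for every
generic metric.

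\end{document}
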